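\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\fit#1{{\bf F}(#1)}
\def\GF#1{{\rm GF}(#1)}
\def\Fix#1{{\rm Fix}(#1)}

\begin{document}

\title[Degree graphs of diameter three]{A classification of the solvable groups whose character degree graph has diameter three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
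Let $\Delta(G)$ be the prime graph on the irreducible character degrees of a finite group $G$. We classify the solvable groups for which $\Delta(G)$ is connected of diameter three: modulo the centre, they form three explicit families. We compute their graphs and answer five questions of Dolfi, Hafezieh and Spiga. We also settle a conjecture of Casolo, Dolfi, Pacifici and Sanus on chief factors. It is true in diameter three, while for disconnected graphs it fails for exactly one set of parameters.
\end{abstract}

\maketitle

\section{Introduction}

The character degree graph $\Delta(G)$ of a finite group $G$ has as vertices the primes that divide the degree of some $\chi\in\irr G$, two of them being joined when their product divides such a degree. If $G$ is solvable and $\Delta(G)$ is connected, then P\'alfy's three primes theorem \cite{Pa} shows that the diameter is at most $3$. The first solvable group attaining this bound was found by Lewis \cite{L2}.

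Strong necessary conditions for diameter three were obtained by Casolo, Dolfi, Pacifici and Sanus \cite{CDPS} and by Sass \cite{Sa}. By \cite[Theorem A]{CDPS}, such a group has a non-abelian normal Sylow $p$-subgroup $P$, say of class $c$, the graph $\Delta(G/\gamma_3(P))$ is disconnected, and
$$M_1=[P,G]/P',\qquad M_i=\gamma_i(P)/\gamma_{i+1}(P)\quad(2\le i\le c)$$
are chief factors of one order $p^n$, on which $G$ acts semi-linearly. Those authors conjecture that the $M_i$ are pairwise non-isomorphic $G$-modules. They also ask whether $[P,G]$ has a complement in $P$ which is central in $G$, and whether $\Delta(G/\gamma_c(P))$ is disconnected. Lewis' construction was extended by Dugan \cite{Du} and by Dolfi, Hafezieh and Spiga \cite{DHS}, and the latter paper raises five questions on the shape of the graph. For graphs with eight vertices, see \cite{LS}.

Here we determine the groups themselves. Let $\F=\GF{p^n}$, and let $\Gamma(p^n)=\F^\times\rtimes{\rm Aut}(\F)$. We call a subgroup $XD$ of $\Gamma(p^n)$, with $X\le\F^\times$ and $D\le{\rm Aut}(\F)$, \emph{admissible} if
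$$d=|D|>1,\qquad \gcd(d,\,p(p^n-1))=1,\qquad \frac{p^n-1}{p^{n/d}-1}\ \text{ divides }\ |X|.$$
Let $\theta\colon x\mapsto x^r$, where $r=p^a$, be an automorphism of $\F$ of order $\ell\ge3$, and put $v_i=1+r+\dots+r^{i-1}$. We define three types of groups $R$, each with coordinates $x_1,\dots,x_c\in\F$ and with \emph{weights} $w_1,\dots,w_c$.

\begin{enumerate}[\upshape (I)]
\item For $2\le c<\ell$, let $R=T_c(\theta)$ be the group of the elements $1+x_1\tau+\dots+x_c\tau^c$ of the skew polynomial ring $\F[\tau;\theta]$ modulo $\tau^{c+1}$, where $\tau x=x^r\tau$. The weights are $w_i=v_i$.
\item For $p$ odd and $c=3$, let $R$ be the group of the matrices on the left below. The weights are $1,\ 1+r,\ 2+r$.
\item For $p=2$, $n\ge5$ odd, $r=2^{(n+1)/2}$ and $c=4$, let $R$ be the group of the matrices on the right below. The weights are $1,\ 1+r,\ 3+r,\ 3+2r$.
\end{enumerate}
$$
\begin{pmatrix}1&2x_1&x_1^2&x_3\\&1&x_1&x_2\\&&1&x_1^r\\&&&1\end{pmatrix}
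\qquad
\begin{pmatrix}1&x_1&x_2&x_3&x_4\\&1&x_1^r&x_2^r&x_1^rx_2^r+x_2^2+x_1^{2+2r}\\&&1&x_1^2&x_2^r+x_1^{2+r}\\&&&1&x_1^r\\&&&&1\end{pmatrix}
$$
In each case $\Gamma(p^n)$ acts on $R$: an element $x\in\F^\times$ multiplies $x_i$ by $x^{w_i}$, and field automorphisms act coordinatewise. If $D\le\langle\theta\rangle$ and $u$ is a prime divisor of $d$, we write $D_u$ for the Sylow $u$-subgroup of $D$, and we set
$$k(u)=u\,\ell_u/|D_u|,$$
where $\ell_u$ is the $u$-part of $\ell$.

\begin{thmA}
Let $G$ be a finite solvable group. Then $\Delta(G)$ is connected of diameter $3$ if and only if the following conditions hold.
\begin{enumeratei}
\item $G'\cap\zent G=1$ and $G/\zent G\simeq R\rtimes XD$, where $R$ is of type {\rm (I)}, {\rm (II)} or {\rm (III)}, $XD$ is admissible, and $D\le\langle\theta\rangle$.
\item In type {\rm (I)}, exactly one prime divisor $u$ of $d$ satisfies $k(u)\le c$.
\item Set $k=k(u)$ in type {\rm (I)}, and $k=3$ otherwise. Then $Y=\{x\in X: x^{w_k}=1\}$ contains a non-trivial Sylow subgroup of $X$, and $Y$ is centralized by some, but not all, of the non-trivial Sylow subgroups of $D$.
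\end{enumeratei}
In this case the vertex set of $\Delta(G)$ is the disjoint union of
$$\alpha=\{u\in\pi(D):[Y,D_u]=1\},\quad \beta=\pi(D)\setminus\alpha,\quad \gamma=\{p\}\cup\pi(X/Y),\quad \delta=\pi(X)\setminus\gamma,$$
and two vertices are adjacent if and only if they lie in the same set or in consecutive sets of this list.
\end{thmA}

The names $\alpha,\beta,\gamma,\delta$ agree with those in \cite{DHS}, where it is pointed out that no example with $|\beta|>1$ was known.

\begin{corB}
Let $G$ be a finite solvable group such that $\Delta(G)$ is connected of diameter $3$. Then $\beta\cup\gamma$ induces a complete subgraph, and $|\beta|=1$ unless $p$ is odd and $c=3$. On the other hand, every pair of positive integers occurs as $(|\alpha|,|\beta|)$ for such a group with $c=3$.
\end{corB}

So Questions 1.2 and 1.5 of \cite{DHS} (can $|\beta|$ exceed $1$, and is $\beta\cup\gamma$ complete?) have positive answers. Questions 1.1 and 1.3 (is $|\beta|$ at most the number of primes below $c$, and does $|\alpha|/|\alpha\cup\beta|$ tend to $1$?) have negative answers. Question 1.4 (does $|\delta|/|\gamma\cup\delta|$ tend to $0$?) is answered negatively in Remark~\ref{sieve}.

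The conjecture of \cite{CDPS} concerns certain disconnected graphs as well. We say that a finite solvable group $G$ \emph{satisfies} $(*)$ if either $\Delta(G)$ is connected of diameter $3$, or $\Delta(G)$ is disconnected, $\fit G$ is non-abelian, and no prime $p$ with ${\bf O}_p(G)$ non-abelian is an isolated vertex. Then $P$ and the $M_i$ are defined as above.

\begin{thmC}
Let $G$ satisfy $(*)$. Then $P=[P,G]\times(P\cap\zent G)$. If $M_i\simeq M_j$ as $G$-modules for some $i<j$, then $\Delta(G)$ is disconnected and
$$p^n=2^9,\qquad c=4,\qquad (i,j)=(3,4),\qquad |G/\fit G|=73\cdot3.$$
This exception occurs in a group of order $2^{36}\cdot73\cdot3$.
\end{thmC}

The question on $\Delta(G/\gamma_c(P))$ has a negative answer (Remark~\ref{class}). We do not consider non-solvable groups.

The groups of type (I) are well known \cite{I2,HO,Ri}, and they underlie the examples in \cite{L2,Du,DHS}. Type (II) imitates the Sylow $3$-subgroups of the Ree groups, and the lower $4\times4$ blocks in type (III) form a Sylow $2$-subgroup of a Suzuki group. We have not seen these two types used for degree graphs. Our proof starts from the results of \cite{CDPS}. The use of eigenvectors in the Lie ring of $P$, and of the squaring map when $p=2$, is borrowed from Higman \cite{Hi}.

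\section{Notation and preliminaries}

We write $\pi(B)$ for the set of prime divisors of $|B|$, and $\Fix\sigma$ for the fixed field of $\sigma\in{\rm Aut}(\F)$. For a divisor $m$ of $n$ we set $N_m=(p^n-1)/(p^{n/m}-1)$.

The following statement collects Theorem~4.3, Theorem~2.2, Lemma~3.5 and Remark~4.4 of \cite{CDPS}, which in turn build on \cite{L1}.

\begin{theorem}\label{known}
Let $G$ satisfy $(*)$. Then $G=P\rtimes H$, where $P$ is a non-abelian Sylow $p$-subgroup, $A=\cent HP$ is central in $G$, and $\fit G=P\times A$. The $M_i$ are chief factors of $G$ of the same order $p^n$. One can identify $M_1$ with $\F$ so that $H/A$ acts faithfully on it as an admissible group $XD$. The graph $\Delta(G/\gamma_3(P))$ has the same vertices as $\Delta(G)$, and its components are the complete graphs on $\{p\}\cup\pi(X)$ and on $\pi(D)$.
\end{theorem}

Here $X$ is the Fitting subgroup of $H/A$. Its complement has order coprime to $p^n-1$, so it is conjugate in $\Gamma(p^n)$ to a group of field automorphisms.

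\begin{rem}\label{centre}
If $Z\le\zent G$ and $Z\cap G'=1$, then every linear character of $Z$ extends to $G$, so $\Delta(G)=\Delta(G/Z)$ by Gallagher's Theorem. In Theorem~\ref{known} the Sylow subgroups of $H/A$ are cyclic. Hence its Schur multiplier is trivial, and $A\cap G'=A\cap H'=1$. We may therefore factor out $A$.
\end{rem}

The next facts on coprime action can be found in \cite{I}; see in particular 13.8, 13.24 and 13.28 there.

\begin{lemma}\label{coprime}
Let a solvable $p'$-group $H$ act on a $p$-group $P$.
\begin{enumeratei}
\item $\irr P$ and the set of conjugacy classes of $P$ are isomorphic $H$-sets. A class which is invariant under $B\le H$ meets $\cent PB$.
\item If $Z\le\zent P$ is $H$-invariant and $\lambda\in\irr Z$, then $I_H(\chi)=I_H(\lambda)$ for some $\chi\in\irr{P|\lambda}$.
\item The degrees of the irreducible characters of $PH$ lying over $\chi\in\irr P$ are the numbers $\chi(1)\,|H:I_H(\chi)|\,\psi(1)$ with $\psi\in\irr{I_H(\chi)}$.
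\end{enumeratei}
\end{lemma}

Let $H=XD$ be admissible, so that $d$ is odd, and let $u\in\pi(D)$. Put $K_u=[\F^\times,D_u]$. Then $\F^\times=K_u\times\cent{\F^\times}{D_u}$, so $|K_u|=N_{|D_u|}$ and $K_u\le X$. The Frobenius group $K_uD_u$ is normal in $H$, and $H$ has $|K_u|$ Sylow $u$-subgroups.

We call a point of an $H$-set \emph{$u$-good} if exactly one Sylow $u$-subgroup of $H$ fixes it. Equivalently, its stabilizer contains a Sylow $u$-subgroup of $H$ and meets $K_u$ trivially. For instance, if $X$ acts on $\F$ through $x\mapsto x^w$, with $K_u$ acting faithfully and $D$ naturally, then all non-zero elements of $\F$ are $u$-good. By Lemma~\ref{coprime}(c) and It\^o's Theorem, \emph{$\chi\in\irr P$ is $u$-good if and only if $u$ divides no degree in $\irr{PH|\chi}$.}

Next we record some properties of the groups (I)--(III). Multiplying the matrices shows that the sets in (II) and (III) are groups, and that deleting the last coordinate maps them onto $T_{c-1}(\theta)$; in (III) one uses $x^{r^2}=x^2$. Let $R_i$ be the subgroup defined by $x_1=\dots=x_{i-1}=0$. The commutator map from $R_i/R_{i+1}\times R_j/R_{j+1}$ to $R_{i+j}/R_{i+j+1}$ sends $(x,y)$ to
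\begin{equation}\label{comm}
\begin{array}{ll}
xy^{r^i}-x^{r^j}y&\text{in type (I)},\\
2xy&\text{in type (II), for }(i,j)=(1,2),\\
x^ry,\quad xy^r+x^ry&\text{in type (III), for }(i,j)=(1,3),\ (2,2)\text{ respectively}.
\end{array}
\end{equation}
It follows that $R_i=\gamma_i(R)$. Indeed, in type (I), if $z(xy^{r^i}-x^ry)$ has absolute trace zero for all $x,y$, then $z^ry^{r^{i+1}}=zy$ for all $y$, and this forces $z=0$ when $i+1<\ell$.

Finally, let an admissible group $H=XD$ act on a $p$-group $W$ in such a way that $W/W'$ is the natural module $\F$. The lower central factors of $W$ are elementary abelian, and we form the Lie algebra
$$L(W)=\bigoplus_i L_i,\qquad L_i=\gamma_i(W)/\gamma_{i+1}(W)\otimes_{\GF p}\F .$$
A vector has \emph{weight} $w$ if each $x\in X$ multiplies it by $x^w$. The Frobenius map on the scalars gives a semi-linear automorphism $\phi$ of $L(W)$, which multiplies weights by $p$. The images of a vector under the powers of $\phi$ are its \emph{translates}. The space $L_1$ has a basis $e_j=\phi^j(e_0)$, $j\in\Z/n\Z$, where $e_j$ has weight $p^j$ and $x\in W/W'$ corresponds to $\sum x^{p^j}e_j$.

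We write $w\sim w'$ if $w'\equiv p^jw\pmod{|X|}$ for some $j$. If $M$ is an irreducible $X$-module of order $p^n$, then $M\otimes\F$ has $n$ distinct weights. They form one $\sim$-class, which determines $M$, and we call any of them the weight of $M$. The translates of any non-zero weight vector are then a basis of $M\otimes\F$.

\section{Some proofs}

We begin with two arithmetical lemmas. The \emph{digits} of a positive integer are the $n$ digits in base $p$, arranged cyclically, of its representative modulo $p^n-1$ in $[1,p^n-1]$. The digits of $0$ are zeros. Multiplication by $p$ rotates the digits, and a sum of $j$ powers of $p$ has digit sum at most $j$. Exponents of $p$ are read modulo $n$.

\begin{lemma}\label{digits}
Let $m>1$ divide $n$, and take congruences modulo $N_m$.
\begin{enumeratei}
\item Suppose that $w\equiv w'$ and that the digits of $w$ and $w'$ agree in $n/m$ consecutive positions, as happens if they differ in fewer than $m$ positions. Then they agree everywhere.
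\end{enumeratei}
Assume further that $\gcd(m,p(p^n-1))=1$, and let $r=p^a$, where $a$ has order $\ell>1$ in $\Z/n\Z$.
\begin{enumeratei}\setcounter{enumi}{1}
\item If $p^i+p^j\equiv p^k+p^l$, then $\{i,j\}=\{k,l\}$.
\item Let $p$ be odd, and let $w$ have digits at most $2$ and digit sum at most $3$. If $w\equiv 2+r$, then $w$ and $2+r$ have the same digits.
\item For all $k$ we have $1+r\not\equiv p^k$, and $v_i\not\equiv p^kv_j$ whenever $1\le i<j<\ell$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Put $f=n/m$ and $q=p^f$. In (a) we may rotate so that the top $f$ digits agree. The two representatives then differ by less than $q^{m-1}<N_m$, so they are equal.

From now on $m$ is odd. If $m\ge5$, then (b) follows from (a). If $m=3$, then $q\ne4$, so by a theorem of Cohen \cite{Co} some generator $\xi$ of $\GF{q^3}^\times$ has trace zero over $\GF q$. The residues $b$ modulo $N_3$ for which $\xi^b$ has trace zero form Singer's difference set \cite{Si}: each non-zero residue is a difference of two of them in exactly one way. This set contains the $n$ powers of $p$, which are distinct by (a). This gives (b).

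For (c), let first $p\ge5$ and $w'=2+r$. The numbers $qw'+w$ and $w'+qw$ are congruent modulo $p^n-1$, and no carries occur in either sum. So the digitwise difference of $w'$ and $w$ has period $f$. It is positive in at most $2<m$ positions, hence in none, and the digit sums show that it is zero. Now let $p=3$, so that $m\ge5$, and suppose that the digits differ. They differ in at most five positions. By (a), we have $m=5$ and these positions are $0,f,\dots,4f$, with $w$ having digit $1$ in the three of them other than $0$ and $a$. Hence $w\equiv-(1+r)$ and $3+2r\equiv0$, which contradicts (a).

If $1+r\equiv p^k$, then we contradict (b) for $p=2$, as $2^k=2^{k-1}+2^{k-1}$, and we contradict (c) for $p$ odd, as $2+r\equiv1+p^k$. If $v_i\equiv p^kv_j$, then multiplying by $r-1$ gives $r^i+p^k\equiv1+p^kr^j$. By (b) we get $\{ia,k\}=\{0,k+ja\}$, which is impossible for $1\le i<j<\ell$.
\end{proof}

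In the next three results $H=XD$ is admissible and $D\le\langle\theta\rangle$. Note that $k(u)$ is a power of $u$, and $k(u)\ge3$, for every $u\in\pi(D)$.

\begin{lemma}\label{ku}
If $k(u)\nmid i$, then $D_u$ centralizes $\Fix{\theta^i}$, and hence every $x\in\F^\times$ with $x^{v_i}=1$. If $k(u)\mid i$, then $x^{v_i}=1$ for some $x\in K_u\setminus\{1\}$.
\end{lemma}

\begin{proof}
Comparing orders, $D_u\le\langle\theta^i\rangle$ if and only if $k(u)\nmid i$. As $v_i$ divides $r^i-1$, the first claim follows. If $k(u)\mid i$, then some $\theta^j\in D_u$ moves some $y\in\Fix{\theta^i}$. The element $x=y^{r^j-1}$ is as required, because $(r^j-1)v_i=(r^i-1)v_j$.
\end{proof}

To study the classes of $T_c(\theta)$ we use maximal subfields, as is customary for division algebras over local fields.

\begin{lemma}\label{classes}
Let $u\in\pi(D)$, and let $E$ be the subgroup of $T_c(\theta)$ defined by $x_i=0$ for all $i$ not divisible by $k(u)$. Then every conjugacy class of $T_c(\theta)$ is $u$-good or meets $E$.
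\end{lemma}

\begin{proof}
Put $U=D_u$. The ring $\F((\tau;\theta))$ is a central division algebra of degree $\ell$ over $\Fix\theta((\tau^\ell))$. The group $H$ acts on it, with $x\in X$ sending $\tau$ to $x\tau$. Lift an element of the given class to a power series $1+z$, and embed $z$ in a maximal subfield. This subfield has the form $\E((\varpi))$, where $\E$ is a finite extension of $\Fix\theta$, say of degree $f$. Its ramification index is $\ell/f$, so $\varpi$ has $\tau$-adic valuation $f$. Also, $z\in\E[[\varpi]]$.

By the Schur--Zassenhaus Theorem, we may conjugate by an element of the pro-$p$ group $1+\tau\F[[\tau;\theta]]$ and assume that $\E\subseteq\F$. Thus $\E=\Fix{\theta^f}$. As $\varpi$ commutes with $\E$, it is a series $b\tau^f+\cdots$ in $\tau^f$. If $k(u)\mid f$, then the class meets $E$.

Assume that $k(u)\nmid f$. By Lemma~\ref{ku}, $U$ centralizes $\E$ and $v_f$ is coprime to $|K_u|$. After applying an element of $K_u$, we may thus assume that $U$ fixes $b$. Let $j$ be a positive multiple of $f$. Conjugation by $1+y\tau^j$ fixes $\E$ pointwise and does not change $\varpi$ below degree $j+f$. To the coefficient in that degree it adds
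$$by^{r^f}-b^{r^j}y.$$
This is an $\E$-linear function of $y$ which commutes with $U$. Its kernel has dimension at most $1$, and is therefore centralized by $U$, since $u\nmid p^n-1$. So the function is bijective on $[\F,U]$, and we can choose $y$ to make the new coefficient $U$-invariant. After finitely many steps $\varpi$, and hence $z$, is $U$-invariant modulo $\tau^{c+1}$.

Thus the class is fixed by a Sylow $u$-subgroup of $H$. If it is not $u$-good, then it is also fixed by some $x\in K_u\setminus\{1\}$, and so it contains a fixed point of $x$. By Lemma~\ref{ku}, that point lies in $E$.
\end{proof}

\begin{proposition}\label{graph}
Let $G=R\rtimes H$, with $R$ of type {\rm (I)}, {\rm (II)} or {\rm (III)}. For $u\in\pi(D)$, let $k=k(u)$ in type {\rm (I)} and $k=3$ otherwise. Put $Y_u=\cent X{R_k/R_{k+1}}$ if $k\le c$, and $Y_u=1$ if $k>c$.

Then $\pi_1=\{p\}\cup\pi(X)$ and $\pi(D)$ induce complete subgraphs of $\Delta(G)$. If $[Y_u,D_u]=1$, then $u$ has no neighbour in $\pi_1$. Otherwise its neighbours in $\pi_1$ are precisely the primes in $\{p\}\cup\pi(X/Y_u)$.
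\end{proposition}

\begin{proof}
A faithful linear character of $X$ induces irreducibly to $H$, and the degrees over a non-trivial linear character of $R$ are divisible by $|X|$. By \eqref{comm}, the quotient $T_2(\theta)$ of $R$ has $p^n+(p^n-1)|\Fix\theta|$ classes, so it has more than $p^n$ non-linear irreducible characters. A non-trivial Sylow subgroup of $X$ fixes at most $p^n$ of these classes, so it moves a non-linear character. Hence both subgraphs are complete.

We claim that \emph{every non-trivial class of $R$ is $u$-good or $Y_u$-invariant, and that it is $u$-good if $[Y_u,D_u]=1$.} In type (I) this follows from Lemma~\ref{classes}. Indeed, $E=1$ if $k>c$, while for $k\le c$ the group $Y_u$ centralizes $E$, and $[Y_u,D_u]\ne1$ by Lemma~\ref{ku}.

In type (II), formula \eqref{comm} shows that the classes outside $R_3$ are the full preimages of the non-trivial classes of $T_2(\theta)$, which are $u$-good. The non-trivial elements of $R_3$ are fixed by $Y_u$, and they are $u$-good if $Y_u\cap K_u=[Y_u,D_u]$ is trivial.

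In type (III), the non-trivial elements of $R_4$ are $u$-good, because $(3+2r)(3-2r)\equiv1\pmod{2^n-1}$. If $g\in R_i\setminus R_{i+1}$ with $i\le3$, then the commutators of $g$ with $R_{4-i}$ form a subgroup of index at most $2$ in $R_4$. So at most two classes of $R$ lie over any non-trivial class of $T_3(\theta)$. Since $|H|$ is odd, they have the same stabilizer as that class, and we are reduced to type (I). The claim is proved.

By Lemma~\ref{coprime}(a), the claim also holds for the non-trivial $\chi\in\irr R$. All character degrees of subgroups of $H$ divide $d$. So Lemma~\ref{coprime}(c) shows that $u$ has no neighbours in $\pi_1$ beyond those stated.

Conversely, let $[Y_u,D_u]\neq1$. Applying Lemma~\ref{coprime}(b) to a non-trivial character of $R_k/R_{k+1}$, we find a non-linear $\chi\in\irr R$ with $I_X(\chi)=Y_u$. It is not $u$-good, so some degree over $\chi$ is divisible by $up\,|X:Y_u|$.
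\end{proof}

We turn to the Lie algebra $L(W)$ of Section 2. Fix $a$ of order $\ell\ge3$ in $\Z/n\Z$, and write
$$f_i=e_{ia},\qquad f_{i,j}=[f_i,f_{i+1},\dots,f_j],\qquad h=[f_{0,2},f_1].$$
Brackets are left-normed. Thus $f_{0,i-1}$ has weight $v_i$, and $h$ has weight $(1+r)^2$.

\begin{lemma}\label{lie}
Assume that $[e_i,e_j]=0$ unless $j-i=\pm a$.
\begin{enumeratei}
\item $L_3$ is spanned by the translates of $f_{0,2}$, $[f_{0,1},f_0]$ and $[f_{0,1},f_1]$. These three vectors have weights $v_3$, $2+r$ and $1+2r$.
\item If the first and the third of them vanish, then $[L_2,L_2]=0$.
\item If the second and the third vanish and $\ell\ge4$, then $2h=0$, and $L_4$ is spanned by the translates of $f_{0,3}$ and $h$. If moreover $h=0$, then $L_i$ is spanned by the translates of $f_{0,i-1}$ for all $i\le\ell$.
\item In the situation of {\rm (c)}, let $p=2$ and $f_{0,3}=0$. Then $f_{0,2}$ commutes with every $e_j\ne f_1$, and $L_5$ is spanned by the translates of $[f_2,f_{0,1},f_{0,1}]$ and $[f_0,f_{1,2},f_{1,2}]$.
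\end{enumeratei}
\end{lemma}

\begin{proof}
Let $1\le k\le\ell-2$. As $f_0$ commutes with $f_2,\dots,f_k$, we have
\begin{equation}\label{two}
f_{0,k}=[f_{0,k-1},f_k]=[f_0,f_{1,k}].
\end{equation}
The vector $f_{0,k}$ commutes with all the $e_j$ other than $f_{-1},\dots,f_{k+1}$. Moreover, either $f_{-1}=f_{k+1}$, or $[f_{-1},f_{0,k}]=f_{-1,k}$ is a translate of $f_{0,k+1}$. Taking $k=1$ gives (a).

In (b), the vector $[e_j,e_{j+a}]$ commutes with all the generators except $e_j$. If it does not commute with $[e_0,e_a]$, then $j\in\{0,a\}$ and, by symmetry, $0\in\{j,j+a\}$. Since $2a\ne0$, this forces $j=0$, which is absurd.

For (c) we use induction on $k\ge2$, assuming that $f_{0,k-1}$ commutes with $f_0,\dots,f_{k-1}$. The two expressions in \eqref{two} show that $f_{0,k}$ commutes with $f_j$ for $0\le j\le k-2$ and for $2\le j\le k$, respectively. Only the case $(k,j)=(2,1)$ is not covered. There the two expressions give $h=-[f_{0,1},f_{1,2}]$ and $h=[f_{0,1},f_{1,2}]$. Together with the first paragraph, this proves (c) and the first claim in (d).

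In (d) it follows that $h=[f_{0,2},f_1]$ commutes with all the generators other than $f_0,f_1,f_2$. From $h=[f_{0,1},f_{1,2}]$ we obtain $[h,f_1]=0$, $[h,f_0]=[f_2,f_{0,1},f_{0,1}]$ and $[h,f_2]=[f_0,f_{1,2},f_{1,2}]$.
\end{proof}

For $p=2$ the group imposes further restrictions on its Lie algebra. In the next two lemmas we assume that $p=2$, and that every non-trivial lower central factor $M_i$ of $W$ is an irreducible $X$-module of order $2^n$.

\begin{lemma}\label{squares}
Suppose that $W$ has class $2i+1$, that $\gamma_i(W)/\gamma_{2i}(W)$ has exponent $2$, and that $M_i\not\simeq M_{2i}$ as $X$-modules. Let $z_j=\phi^j(z_0)$ be a basis of weight vectors of $L_i$, and suppose that $[e_0,z_0]=0$. Then $\gamma_{i+1}(W)$ has exponent $2$, and $[y,z_j,z_j]=0$ for all $y\in L_1$ and all $j$.
\end{lemma}

\begin{proof}
For $y\in W$ and $z\in\gamma_i(W)$ we have
\begin{equation}\label{sq}
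[y,z^2]=[y,z]^2[y,z,z].
\end{equation}
Hence squaring maps the abelian group $\gamma_{i+1}(W)$ into the central subgroup $M_{2i+1}$. It therefore induces an $X$-homomorphism $\sigma\colon M_{i+1}\to M_{2i+1}$, which we extend $\F$-linearly. Squaring also induces a quadratic map $\kappa\colon M_i\to M_{2i}$, whose polarization is the bracket.

The elements of $M_i$ are the vectors $z=\sum_j x^{2^j}z_j$ with $x\in\F$. The map
$$z\mapsto \kappa(z)+\sum_{j<k}x^{2^j+2^k}[z_j,z_k]$$
is additive and commutes with $X$. It is zero, because over $\GF2$ the module $L_{2i}$ is a sum of copies of $M_{2i}$. Now \eqref{sq} and the Jacobi identity give $\sigma([y,z])=\sum_jx^{2^{j+1}}[y,z_j,z_j]$. By the linear independence of field automorphisms,
$$\sigma([y,z_{j+1}])=[y,z_j,z_j]\qquad(y\in L_1).$$
If $\sigma\neq0$, then $\sigma$ is injective, so $[e_0,z_j]=0$ implies $[e_0,z_{j+1}]=0$. Then $e_0$ and all its translates centralize $L_i$, although $L_{i+1}\neq0$. Hence $\sigma=0$, and both claims follow.
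\end{proof}

\begin{lemma}\label{suzuki}
Suppose that $W$ has class $4$, that $\gamma_2(W)/\gamma_4(W)$ has exponent $2$, and that $L(W)$ is as in Lemma~{\rm \ref{lie}(d)}. If $(1+r)^2\not\sim1+r$, then $2a\equiv\pm1\pmod n$.
\end{lemma}

\begin{proof}
Put $V=\gamma_3(W)$ and $Q=W/V$. By \eqref{sq}, $V$ is elementary abelian. We use cohomology with trivial coefficients $\F$. A cochain has weight $w$ if applying $x\in X$ to its arguments multiplies it by $x^w$. We have polynomial rings $H^*(M_1)=\F[\xi_j]$ and $H^*(M_2)=\F[\eta_j]$, where the $\xi_j$ are dual to the $e_j$, and $\eta_j$ has weight $2^j(1+r)$.

Consider the Lyndon--Hochschild--Serre spectral sequence of the central extension $M_2\to Q\to M_1$. Its differentials preserve weights. As $M_2=Q'$, the differential $d_2$ is injective on $H^1(M_2)$. By Lemma~\ref{digits}(b), we may thus scale so that $d_2\eta_j=\xi_j\xi_{j+a}$. Then $E_3^{0,2}$ is spanned by the $\eta_j^2$, whose weights are $\sim1+r$. Since $\ell\ge4$, the space $E_3^{1,1}$ is spanned by the elements $\xi_j\eta_{j+a}+\xi_{j+2a}\eta_j$, which have the distinct weights $2^jv_3$. Also $v_3\not\sim1+r$ by Lemma~\ref{digits}(d). We deduce two facts.
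\begin{enumerate}[\upshape (i)]
\item Modulo classes inflated from $M_1$, the classes of weight $v_3$ in $H^2(Q)$ form a space of dimension at most $1$.
\item A class of weight $(1+r)^2$ in $H^3(M_1)$ which inflates to zero on $Q$ lies in the ideal generated by the monomials $\xi_j\xi_{j+a}$.
\end{enumerate}

Choose $1$-cochains $b_0,b_1$ on $Q$, of weights $1+r$ and $r+r^2$, with $\partial b_0=\xi_0\cup\xi_a$ and $\partial b_1=\xi_a\cup\xi_{2a}$. Then
$$\mu=\xi_0\cup b_1+b_0\cup\xi_{2a}$$
is a cocycle of weight $v_3$. For $g\in Q$ and $z\in M_2$ we have $\mu(g,z)+\mu(z,g)=\xi_0(g)b_1(z)+b_0(z)\xi_{2a}(g)$. This is not identically zero, as otherwise $b_0$ would factor through $M_1$, whereas $\xi_0\xi_a\ne0$ in $H^2(M_1)$. So the class of $\mu$ is not inflated from $M_1$. Let a dot denote the pointwise product of functions, so that $\xi_a\cdot\xi_a=\xi_{a+1}$. We have
\begin{align*}
\partial(b_1+\xi_a\cdot\xi_{2a})&=\xi_{2a}\cup\xi_a,\\
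\partial(\xi_a\cdot b_1)&=\xi_a\cup(b_1+\xi_a\cdot\xi_{2a})+b_1\cup\xi_a+\xi_{a+1}\cup\xi_{2a},
\end{align*}
and therefore
\begin{equation}\label{massey}
\mu\cup\xi_a+\xi_0\cup\xi_{a+1}\cup\xi_{2a}=\partial\bigl(b_0\cup(b_1+\xi_a\cdot\xi_{2a})+\xi_0\cup(\xi_a\cdot b_1)\bigr).
\end{equation}

Let $\lambda_3\colon V\to M_3\to\F$ and $\lambda_4\colon M_4\to\F$ be the coefficients of $f_{0,2}$ and of $h$ in the bases formed by their translates. Extend $\lambda_4$ additively to $V$. By Lemma~\ref{lie}(d), we have $\lambda_4(v^g)=\lambda_4(v)+\lambda_3(v)\xi_a(g)$ for $v\in V$ and $g\in Q$. Let $F\colon Q\times Q\to V$ be a factor set for $W$, and put $\zeta=\lambda_3\circ F$. Applying $\lambda_4$ to the cocycle identity for $F$ gives
$$\partial(\lambda_4\circ F)=\zeta\cup\xi_a.$$

The class of $\zeta$ has weight $v_3$, and it is not inflated from $M_1$, because $[L_1,L_2]=L_3$. By (i), it is the sum of $y[\mu]$, for some $y\in\F^\times$, and the inflation of some $\omega\in H^2(M_1)$ of weight $v_3$. By \eqref{massey}, the class $y\,\xi_0\xi_{a+1}\xi_{2a}+\omega\xi_a$ inflates to zero. The monomial $\xi_0\xi_{a+1}\xi_{2a}$ does not occur in $\omega\xi_a$, so by (ii) two of the indices $0,a+1,2a$ differ by $\pm a$. As $\ell\ge4$, this means that $a+1\equiv-a$ or $a-1\equiv-a\pmod n$.
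\end{proof}

\section{The main results}

We first determine the modules $M_i$, and then we show that they determine the group.

\begin{proposition}\label{weights}
Let $G=PH$ be as in Theorem~{\rm \ref{known}}, with $A=1$, and set $R=[P,H]$. Then $R=[P,G]$ and $P=R\times\zent G$. The $M_i$ are the lower central factors of $R$, and they are irreducible $X$-modules. There is an automorphism $\theta$, with $D\le\langle\theta\rangle$, such that $p,n,\theta,c$ and the weights $w_i$ of the $M_i$ are as in {\rm (I)}, {\rm (II)} or {\rm (III)}. If $w_i\sim w_j$ with $i<j$, then the type is {\rm (III)}, $(i,j)=(3,4)$, $n=9$, $|X|=73$ and $d=3$.
\end{proposition}

\begin{proof}
The vertex $p$ is not adjacent to all the others, so there is $s\in\pi(D)$ which is not adjacent to $p$. Put $S=D_s$, $q=p^{n/|S|}$, $N=|K_s|$ and $C=\cent PH$. Note that $N<p^n$ and $q^3\le p^n$. We proceed in steps.

\smallskip
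(a) \emph{$K_s$ acts fixed-point freely and irreducibly on each $M_i$, and $|\cent{M_i}S|=q$. Every class of $P$ is fixed by a Sylow $s$-subgroup of $H$, so the $G$-conjugates of $\cent PS$ cover $P$.}

The non-linear irreducible characters of $P$ are $s$-good. By Lemma~\ref{coprime}(a),(b), so are the non-trivial elements of $M_i$ for $i\ge2$. The same holds for $M_1=\F$. Hence $K_s$ acts fixed-point freely on $M_i$, and $N(|\cent{M_i}S|-1)=p^n-1$. Irreducibility follows because $p$ has order $n$ modulo $N$, by Lemma~\ref{digits}(a). Since $P/P'=M_1\times CP'/P'$, each linear character of $P$ is fixed by a Sylow $s$-subgroup too. Now apply Lemma~\ref{coprime}(a).

\smallskip
(b) \emph{We have $R=[P,G]$, the group $C$ is an abelian complement for $R$ in $P$, $[R,C]\le\gamma_3(P)$, and $\gamma_i(R)=\gamma_i(P)$ for $i\ge2$.}

As $H$ has no non-trivial fixed points on the $M_i$, we have $P'\le R$ and $R\cap C=1$. This gives the first two claims. Now work modulo $\gamma_3(P)$. If $R$ were abelian, then $\cent RS$ would be normalized by $RC\norm HS$, which has index $N$. By (a) we would get $p^{2n}\le Nq^2$, which is false.

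So $M_2$ is a quotient of $M_1\wedge M_1$, and we may take $w_2=1+r$, where $r=p^a$ and $a\not\equiv0\pmod n$. By Lemma~\ref{digits}(d), $M_1\not\simeq M_2$. Commutation with an element of $C$ is an $X$-homomorphism from $M_1$ to $M_2$, so it is trivial. Hence the image of $C$ is central in the graded Lie ring of $P$. It follows that $\gamma_i(P)=\gamma_i(R)\gamma_{i+1}(P)$ for $i\ge2$, and downward induction finishes the step.

\smallskip
Let $\theta$ be the map $x\mapsto x^r$, let $\ell$ be its order, and work in $L(R)$. Since $rv_\ell\equiv v_\ell\pmod{p^n-1}$, while $L_i$ has $n$ distinct weights, no $M_i$ has weight $v_\ell$. In particular $\ell\ge3$.

\smallskip
(c) \emph{We have $[e_i,e_j]=0$ unless $j-i=\pm a$, and $D\le\langle\theta\rangle$.}

The first claim follows from Lemma~\ref{digits}(b). Taking the coefficient of $[e_0,e_a]$ therefore identifies $M_2$ with $\F$ so that the commutator of $x,y\in M_1$ is $xy^r-x^ry$. In particular $D$ acts naturally on $M_2$.

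Work modulo $\gamma_3(P)$, where (a) applies to every $u\in\pi(D)$. The only Sylow $u$-subgroup of $H$ that fixes $1\in\F=M_1$ is $D_u$. So $D_u$ fixes every class in the corresponding coset of $M_2$. These classes are cosets of $\{y^r-y:y\in\F\}$, which is the kernel of the trace from $\F$ onto $\Fix\theta$. Thus $D_u$ centralizes $\Fix\theta$, that is, $D_u\le\langle\theta\rangle$.

\smallskip
(d) \emph{After replacing $\theta$ by $\theta^{-1}$ if necessary, the weights are as in {\rm (I)}, {\rm (II)} or {\rm (III)}.}

We may assume that $c\ge3$. Up to $\sim$, inverting $\theta$ interchanges $2+r$ and $1+2r$, and it preserves the $v_i$ and $(1+r)^2$.

Let $p$ be odd. By Lemma~\ref{digits}(c), the three weights in Lemma~\ref{lie}(a) are pairwise inequivalent, so exactly one of the three vectors is non-zero. If this is $f_{0,2}$, then $\ell\geq4$ and $h=0$. Lemma~\ref{lie}(c) gives $w_i\sim v_i$ for $i\le\min(c,\ell)$, so $c<\ell$ and we have type (I). Otherwise we may assume that $w_3=2+r$, and then $[L_2,L_2]=0$. Suppose that $c\ge4$ and work modulo $\gamma_5(P)$. Then $P'$ is abelian, so $\cent{P'}S$ is normalized by $P'C\norm HS$, which has index $p^nN$. By (a) we get $p^{3n}\le p^nNq^3$, which is false. So $c=3$ and we have type (II).

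Let $p=2$. Lemma~\ref{squares}, applied to $R/\gamma_4(R)$, shows that $\gamma_2(R)/\gamma_4(R)$ has exponent $2$ and that $[f_{0,1},f_0]=[f_{0,1},f_1]=0$. So $w_3\sim v_3$ and $\ell\ge4$. If $h=0$, we have type (I) as before. Let $h\ne0$, so that $w_4\sim(1+r)^2$. By (a), $1+r$ is invertible modulo $N$. Cancelling it and using Lemma~\ref{digits}(b),(d), we see that $(1+r)^2$ is equivalent neither to $v_4=(1+r)(1+r^2)$ nor to $1+r$. Thus $f_{0,3}=0$ and $w_4\not\sim w_2$. If $c\ge5$, then Lemma~\ref{squares} applies to $R/\gamma_6(R)$ with $z_0=f_{0,1}$, and Lemma~\ref{lie}(d) gives the contradiction $L_5=0$. So $c=4$, and Lemma~\ref{suzuki} yields type (III).

\smallskip
(e) \emph{The last assertion of the proposition holds.}

By Lemma~\ref{digits}(c),(d) and the previous paragraph, we need only consider $w_4\sim w_1$ and $w_4\sim w_3$ in type (III). There is a ring homomorphism $\Z[\sqrt2]\to\Z/|X|\Z$ with $\sqrt2\mapsto r$, and $|X|$ divides the norm of every element of its kernel. In the two cases put, respectively,
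$$\omega=\frac1{3+2\sqrt2}=3-2\sqrt2,\qquad \omega=\frac{3+\sqrt2}{3+2\sqrt2}=5-3\sqrt2 .$$
Then one of the non-zero elements $\omega-(\sqrt2)^j$ and $(\sqrt2)^j\omega-1$, with $0\le j\le(n-1)/2$, lies in the kernel. Set $y=2^{(n-1)/4}$. Estimating the norm gives, respectively,
\begin{equation}\label{normbound}
|X|\le y^2+6y+1,\qquad |X|\le7y^2+10y+1 .
\end{equation}
In both cases $2^{n-n/d}<|X|\le18\cdot2^{(n-1)/2}$.

If $d\ge5$, then $n\le11$. So $d=n$ and $|X|=2^n-1$, and \eqref{normbound} leaves only the second case with $n=5$. But then $w_3=11$ and $w_4=19$, which are inequivalent modulo $31$. If $d=3$, then $n\le21$. As $K_3$ is faithful on $M_3$, Lemma~\ref{ku} gives $k(3)>3$, that is, $9\mid n$. So $n=9$ and $|X|\in\{73,511\}$, while the two bounds in \eqref{normbound} are $41$ and $153$. This proves (e).

\smallskip
Finally, suppose that $z\in C$ does not centralize $R$, and take $i\ge2$ maximal with $[R,z]\le\gamma_i(R)$. Commutation with $z$ induces a non-trivial $X$-homomorphism from $M_1$ to $M_i$, contrary to (e). Hence $C\le\zent G$, and equality holds because $A=1$.
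\end{proof}

\begin{proposition}\label{rigid}
In Proposition~{\rm \ref{weights}}, assume that $d$ is not a prime power. Then $R$ is $H$-isomorphic to the group $R^*$ of type {\rm (I)}, {\rm (II)} or {\rm (III)} with the same parameters.
\end{proposition}

\begin{proof}
We have $\ell\ge d\ge15$. We claim that \emph{if $w$ is a sum of $j\le4$ powers of $p$, and $j<k\le c$, then $w\not\sim w_k$.} Otherwise we may assume that $w\equiv w_k\pmod{N_d}$. The digit sum of $w_k$ is $k$, so the two numbers do not have the same digits. For $k\le4$ this contradicts Lemma~\ref{digits}(a).

For $k\ge5$ we are in type (I), and $r^k+w\equiv1+rw\pmod{N_d}$. Each side has at most five non-zero digits, so by Lemma~\ref{digits}(a) the congruence holds modulo $p^n-1$. Since $\gcd(r-1,p^n-1)=p^{n/\ell}-1$, it follows that $v_k\equiv w\pmod{N_\ell}$. With $s$ as in the previous proof, $K_s$ is faithful on every $M_i$, so Lemma~\ref{ku} gives $k\le c<k(s)\le\ell_s\le\ell/3$. Thus $k+4<\ell$, and Lemma~\ref{digits}(a) with $m=\ell$ gives a contradiction. The claim is proved.

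Both $R/R'$ and $R^*/(R^*)'$ are identified with $\F$. Let $W$ be minimal among the $H$-invariant subgroups of $R\times R^*$ whose image in $\F\times\F$ is the diagonal. Then $W$ projects onto $R$ and onto $R^*$. By Maschke's Theorem and minimality, $W/\Phi(W)\simeq\F$. So all the $X$-composition factors of $W/W'$ are isomorphic to $M_1$. But $M_1$ does not occur in $R'\times(R^*)'$. Hence $W/W'\simeq\F$, and we can form $L(W)$.

As $\gamma_j(W)\le\gamma_j(R)\times\gamma_j(R^*)$, every weight of $L(W)$ in degree $j$ is equivalent to one of $w_j,\dots,w_c$. For $j\le4$ the claim shows that it is equivalent to $w_j$. By Lemma~\ref{digits}(b), the algebra $L(W)$ therefore satisfies the hypothesis of Lemma~\ref{lie}. By Lemma~\ref{digits}(a), the weights $v_3$, $2+r$, $1+2r$ are pairwise inequivalent for $p$ odd, and for every $p$ the first is inequivalent to the other two and $v_4\not\sim(1+r)^2$. So among the vectors listed in Lemma~\ref{lie}(a),(c), only those of weights $w_3$ and $w_4$ can be non-zero in $L(W)$.

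That lemma now shows that $L(W)$ has dimension at most $n$ in each degree $j\le c$. Since $W$ has class $c$, we get $|W|\le p^{nc}=|R|=|R^*|$. Thus both projections of $W$ are $H$-isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that the vertex set of a graph is partitioned into two complete subgraphs. The graph is connected of diameter $3$ precisely when some edge joins the two parts and each part has a vertex with no neighbour in the other.

Assume that $\Delta(G)$ has diameter $3$. By Theorem~\ref{known} and this observation, $d$ is not a prime power. Put $Z=\cent PH\times A$. By Remark~\ref{centre} and Propositions~\ref{weights} and~\ref{rigid}, the subgroup $Z$ is central, it meets $G'=[P,H]H'$ trivially, and $G/Z\simeq R^*\rtimes XD$. The last group has trivial centre, so $Z=\zent G$ and (a) holds.

Now let $G$ be any group satisfying (a). By Remark~\ref{centre}, its graph is the one in Proposition~\ref{graph}. In types (II) and (III) we have $Y_u=Y$ for all $u$. So the diameter is $3$ if and only if (c) holds, and then the graph is as stated.

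In type (I), the primes $u\in\pi(D)$ with a neighbour in $\pi_1$ are those with $k(u)\le c$. Suppose that there are two of them, $u$ and $u'$. As $k(u)$ and $k(u')$ are coprime, so are $v_{k(u)}$ and $v_{k(u')}$, whence $Y_u\cap Y_{u'}=1$. Then every prime in $\pi_1$ is adjacent to $u$ or to $u'$, and the diameter is at most $2$. So (b) is necessary. When (b) holds, $Y=Y_u$, and by Lemma~\ref{ku} the only Sylow subgroup of $D$ that does not centralize $Y$ is $D_u$. We conclude as for the other two types.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Remark~\ref{centre} and Proposition~\ref{weights}, only the example remains to be given; note that $d=3$ excludes diameter $3$. Take $R$ of type (III) with $n=9$ and $r=32$, and let $|X|=73$ and $|D|=3$. Then $XD$ is admissible and $k(3)=9$. By Lemma~\ref{ku} and Proposition~\ref{graph}, the graph of $G=R\rtimes XD$ has components $\{2,73\}$ and $\{3\}$, so $G$ satisfies $(*)$. Here $w_3=35$ and $w_4=67\equiv4\cdot35\pmod{73}$. Therefore $x\mapsto x^4$ is a $G$-isomorphism from $M_3$ onto $M_4$.
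\end{proof}

\begin{rem}\label{class}
Let $s>7$ be a prime, $p=r=2$, $n=3s$ and $XD=\Gamma(2^n)$. This group is admissible, with $k(3)=3$ and $k(s)=s$. The subgroup $Y$ has order $7$ and is a Sylow subgroup of $X$. So the graph of $T_c(\theta)\rtimes XD$ has diameter $3$ whenever $3\le c<s$. Hence the class $c$ is unbounded, and $\Delta(G/\gamma_c(P))$ can be connected.
\end{rem}

\begin{rem}
The proof of Theorem A also classifies the groups satisfying $(*)$ for which $\Delta(G)$ is disconnected and $d$ is not a prime power. They are the groups in Theorem A(a), for such $d$, with $[Y_u,D_u]=1$ for all $u\in\pi(D)$. When $d$ is a prime power we have determined the weights of the $M_i$, but not the isomorphism type of $[P,G]$.
\end{rem}

\begin{rem}\label{sieve}
We show that $|\delta|$ can be arbitrarily large while $|\gamma|$ stays bounded. For a prime $p\equiv2\pmod{15}$, take type (I) with $c=3$, $r=p$, $n=d=15$ and $|X|=N_{15}$, as in \cite{DHS}. Then $\delta$ is the set of prime divisors of $p^2+p+1$, and $\gamma$ is that of $pF(p)$, where $F(x)=(x^{15}-1)/(x^3-1)$.

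Fix distinct primes $t_1,\dots,t_b\equiv1\pmod3$. Restrict $p$ to a residue class modulo $m=15t_1\cdots t_b$ in which it has order $3$ modulo each $t_i$. Then $|\delta|\ge b$, and $F(p)$ is coprime to $m$. We sift the numbers $F(p)$ with $p\le x$. The density at a prime $t$ is $g(t)=0$ if $t\mid m$. Otherwise it is $g(t)=\nu(t)/(t-1)$, where $\nu(t)\le\min(12,t-2)$ is the number of roots of $F$ modulo $t$. So the sieve has dimension at most $12$, with constants independent of $m$.

By the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, there is an absolute $\varepsilon>0$ such that the number of our primes for which $F(p)$ has no prime factor below $x^\varepsilon$ is at least
$$\frac{{\rm li}\,x}{2\varphi(m)}\prod_{t<x^\varepsilon}(1-g(t))-\mathcal R.$$
Here $\mathcal R$ is the sum of the absolute remainders for the squarefree moduli up to $x^{1/3}$. The first term is $\gg_m x/\log^{13}x$, while $\mathcal R\ll_m x/\log^{14}x$ by the Bombieri--Vinogradov Theorem \cite[Theorem 17.1]{IK} and Cauchy's inequality. So such primes exist for large $x$, and for them $|\gamma|\le1+13/\varepsilon$.
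\end{rem}

It remains to prove Corollary B.

\begin{proof}[Proof of Corollary B]
By Theorem A, $\beta\cup\gamma$ is complete. We saw that $|\beta|=1$ in type (I), and Lemma~\ref{ku} gives $\beta=\{3\}$ in type (III). This proves the first assertion.

Let $i,j$ be positive integers, and let $m$ be a product of $j$ distinct primes larger than $3$. By Zsigmondy's Theorem there is a prime $t$ modulo which $2$ has order $2m$. Then $t\nmid m$, and $-2$ has order $m$ modulo $t$. Let $n$ be the product of $m$ and of $i$ further distinct odd primes different from $t$, and let $t^b$ be the $t$-part of $2^n+1$. By Dirichlet's Theorem there is a prime $p>n$ such that $p\equiv-2\pmod{t^{b+1}}$, and $p\equiv-1$ modulo every prime divisor of $n(2^n+1)$ other than $t$.

The group $XD=\Gamma(p^n)$ is then admissible. Take $R$ of type (II) with $r=p$. We have
$$|Y|=\gcd(p+2,\,p^n-1)=\gcd(p+2,\,2^n+1)=t^b .$$
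Since $p^n-1\equiv-(2^n+1)\pmod{t^{b+1}}$, the group $Y$ is a non-trivial Sylow subgroup of $X$. As $t\nmid n$ and $p$ has order $m$ modulo $t$, we have $|D:\cent DY|=m$. By Theorem A, the graph of $R\rtimes\Gamma(p^n)$ has diameter $3$, with $|\alpha|=i$ and $|\beta|=j$.
\end{proof}

\end{document}
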